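\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[authoryear]{natbib}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{proposition}{\textsc{Proposition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Vertical Learning and Nested Bundling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer decides which linear combination of his values to learn, while a multiproduct monopolist decides which menu to offer. \citet{PY} proved that, under an elliptical prior, all equilibria of this game have \term{vertical learning} and the outcome of \term{nested bundling}. We give a short, self-contained proof. The seller's side is handled by maximizing one function pointwise, and the buyer's side by the Cauchy--Schwarz inequality. The argument needs no ironing, no duality, and no comparison of signals in the convex order. It also removes the assumption that all pairs of goods have the same correlation.
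\end{abstract}

\section{Introduction}

A consumer who meets an unfamiliar product line has to decide what to find out about it. He might compare the products with one another, or he might ask how much he likes the line as a whole. The more useful question depends on how the products are packaged, and the most profitable packaging depends on what consumers know. \citet{PY} show that only learning of the second kind survives when both sides optimize. Why can a comparison between products never be sustained?

This paper gives a short answer. We work in their game, where the buyer picks a linear signal of his elliptically distributed values and the seller simultaneously picks a menu of lotteries and prices. We reprove their main theorem in full (Theorem~\ref{thm:main}): in any equilibrium the buyer's posterior means move together, and the menu can be cut down to a chain of deterministic bundles without changing the outcome. Our proof allows an arbitrary covariance matrix. It also shows that the buyer puts strictly more weight on goods in higher tiers (Proposition~\ref{prop:weights}).

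The idea can be seen with two goods.

\paragraph{Illustrative Example.} Let $(v_1,v_2)$ be uniform on the disc of radius one centered at $(1,1)$, and suppose that the buyer observes $t=\frac45(v_1-1)-\frac35(v_2-1)$. His posterior means $1+\frac45t$ and $1-\frac35t$ move in opposite directions. Every type values the lottery $(\frac34,1)$, which delivers good~1 with probability $\frac34$ and good~2 for sure, at exactly $\frac74$. By Lemma~\ref{lem:seller} below, the seller sells this lottery at price $\frac74$ to the types below some cutoff, and the grand bundle to the types above it.

The buyer now has two optimal plans. After a low signal he can take the lottery, or he can walk away. Under the first plan, his signal decides only whether he gets the last quarter of good~1, so the best thing to learn is $v_1$. Under the second, it decides whether he gets the grand bundle, so the best thing to learn is $v_1+v_2$. An equilibrium signal would have to be best for both plans, which is impossible. \qed

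\bigskip

The general proof follows the example. The seller always leaves an interval of types with zero surplus. The buyer's optimality forces these types to buy nothing, since otherwise he would have two optimal plans calling for different signals. But the seller is willing to sell nothing to a type only if the values of all goods rise together. Hence learning is vertical, each good is sold above a cutoff, and the bundles are nested.

\subsection{Related Literature}

The model and the theorem are due to \citet{PY}, whose proof is the only earlier one we know. On the seller's side, they face the problem that the worst-off type is endogenous, as in models of countervailing incentives \citep{LS,Jullien}. They solve it by ironing a family of two-sided virtual values and building a saddle point in the sense of \citet{LM}, using the dual multiplier of a linear program from \citet{FII}. This sorts the goods into three classes. On the buyer's side, they use orthogonal decompositions and mean-preserving spreads to show that certain weights must be zero and certain weights must be equal. A sign argument based on the common correlation concludes.

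We replace the first part by a single revenue bound (Lemma~\ref{lem:seller}) and the second by a single identity (Lemma~\ref{lem:buyer}), after which the goods need not be classified. Several ideas are kept from their paper: orienting types by the value of the grand bundle, the shape of the virtual value under a symmetric unimodal density, looking at the menu both with and without its zero-surplus options, and deleting unused options at the end. Everything we use is proved here.

The tools themselves are classical. The revenue bound is a variant of the virtual surplus of \citet{Myerson}. Accounting for rents according to the sign of the slope of indirect utility is close in spirit to the two-part operator of \citet{KZ}. That a vanishing density at the bottom produces a mass of types without rent is the logic of the exclusion theorem of \citet{Armstrong}. Finally, Lemma~\ref{lem:buyer} is an instance of the fact that a maximizer of a convex function on a sphere is parallel to each of its subgradients, which underlies the generalized power method of \citet{JNRS}.

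\paragraph{Overview.} Section~\ref{sec:model} sets up the game and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:discuss} comments on the scope of the argument, and Section~\ref{sec:conclude} closes. Appendix~\ref{app} verifies the distributional facts and proves Proposition~\ref{prop:weights}.

\section{Model}\label{sec:model}

A seller (she) can supply $K\ge2$ goods at no cost to a buyer (he) with additive values and quasilinear utility.\footnote{The case $K=1$ is covered as well. There $a>0$ under convention \eqref{eq:sign}, so the first half of Section~\ref{subsec:complete} can be skipped. That is the only part of the proof of Theorem~\ref{thm:main} that needs $K\geq 2$, through the limit in Lemma~\ref{lem:types}(iii).} The vector of \term{values} $v$ has mean $\mu$ and a positive definite covariance matrix $\Sigma$. Its density is a nonincreasing function of $(v-\mu)^\top\Sigma^{-1}(v-\mu)$ and is continuous on its compact support $V\subset\R^K_+$. Thus
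\[
V=\big\{v:(v-\mu)^\top S^{-1}(v-\mu)\le1\big\}
\]
for some positive multiple $S$ of $\Sigma$. \citet{PY} assume in addition that all pairwise correlations are equal; we do not.

The buyer chooses \term{learning weights} $\alpha\in\R^K$ and observes $\alpha\cdot v$. His \term{type} is the posterior mean $\theta=\E[v\mid\alpha\cdot v]$. At the same time, the seller chooses a mechanism, which we identify with its \term{menu} $\M\subset[0,1]^K\times\R$. An option $(x,p)$ delivers good $i$ with probability $x_i$ at price $p$, and is worth $\theta\cdot x-p$ to type $\theta$. Every menu contains the outside option $(0,0)$. Each type takes a best option, with ties resolved in the seller's favor. As is needed for revenue to be defined, these choices are taken to exist and to be measurable. We write $\one$ for the grand bundle, $e_j$ for good $j$ alone, and $z\gg0$ if all coordinates of $z$ are strictly positive.

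\paragraph{Solution concept.} A pair $(\alpha,\M)$ is an \term{equilibrium} if $\alpha$ maximizes the buyer's expected payoff given $\M$, and $\M$ maximizes expected revenue given the type distribution induced by $\alpha$. Two equilibria are \term{outcome-equivalent} if they have the same type distribution and almost every type receives the same allocation at the same price in both.

\paragraph{Signals and types.} No equilibrium has $\alpha=0$. The seller would then extract all surplus by selling $\one$ at price $\mu\cdot\one$, and the buyer would gain by learning $v\cdot\one$. Since the scale of $\alpha$ is irrelevant, we normalize $\|\alpha\|=1$, where $\|\cdot\|$ is the norm of the inner product $\langle\alpha,\beta\rangle:=\alpha^\top S\beta$. Put
\[
t:=\alpha\cdot(v-\mu),\qquad a:=S\alpha .
\]
We also refer to $t$ as the type. The proof uses the prior only through the following elementary facts.

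\begin{lemma}\label{lem:types}
Let $\|\alpha\|=1$.
\begin{itemize}
\item[(i)] The posterior mean is $\theta(t)=\mu+ta$, and $\theta(t)\gg0$ whenever $|t|<1$.
\item[(ii)] The distribution $F$ of $t$ does not depend on $\alpha$. It is supported on $[-1,1]$ and has an even density $f$ that is positive on $(-1,1)$.
\item[(iii)] Let $\eta:=(1-F)/f$ and $\Psi(t):=t-\eta(t)$. Then $\Psi$ is strictly increasing on $(-1,0]$, $|\Psi|<1$ on $(0,1)$, and $\Psi(t)\to-\infty$ as $t\downarrow-1$.
\end{itemize}
\end{lemma}

\section{Main Result}\label{sec:main}

Learning is \term{vertical} if the support of the type distribution is totally ordered in the coordinatewise order of $\R^K$. By Lemma~\ref{lem:types}, this holds in particular when $a\gg0$. A menu is \term{nested} if its allocations are deterministic bundles that form a chain under inclusion.

\begin{theorem}\label{thm:main}
Let $(\alpha,\M)$ be an equilibrium. Then learning is vertical, and there is a nested menu $\N\subseteq\M$ such that $(\alpha,\N)$ is an outcome-equivalent equilibrium.
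\end{theorem}

With equal correlations, this is Theorem~1 of \citet{PY}.

\paragraph{Weights and Tiers.} List the bundles that are bought with positive probability in increasing order, and let $\operatorname{tier}(i)$ be the position of the first one containing good $i$. The proof of the theorem yields the following by-product.

\begin{proposition}\label{prop:weights}
In any equilibrium, after replacing $\alpha$ by $-\alpha$ if necessary, $\alpha\gg0$. Moreover, $\alpha_i\le\alpha_j$ if and only if $\operatorname{tier}(i)\le\operatorname{tier}(j)$.
\end{proposition}

For uncorrelated values, Proposition~1 of \citet{PY} orders the adjusted weights $\alpha_i\Sigma_{ii}/\mu_i$ by tier. Proposition~\ref{prop:weights} orders the unadjusted weights, for any covariance matrix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $\alpha$ by $-\alpha$ does not change the buyer's information, so we may assume
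\begin{equation}\label{eq:sign}
a\cdot\one\ge0 .
\end{equation}
There are three steps.
\begin{itemize}
\item[] \textbf{Step 1.} An optimal menu maximizes a virtual surplus type by type.
\item[] \textbf{Step 2.} Optimal weights are parallel to the covariance between the signal and the purchase.
\item[] \textbf{Step 3.} Applied to the lowest types, these two facts give $a\gg0$.
\end{itemize}

\subsection{Optimal Mechanisms}\label{subsec:seller}

Given a menu, let $(x(t),p(t))$ be the choice of type $t$, let $U(t)$ be his payoff, and put $q(t):=a\cdot x(t)$. Writing $z^+:=\max\{z,0\}$, define the \term{virtual surplus}
\[
J(t,x):=\theta(t)\cdot x-\eta(t)\,(a\cdot x)^+,\qquad t\in(-1,1),\ x\in[0,1]^K .
\]
It differs from the usual one only by the positive part. Note that
\begin{equation}\label{eq:linear}
J(t,x)=\big(\mu+\Psi(t)a\big)\cdot x\qquad\text{whenever }a\cdot x\ge0 .
\end{equation}

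\begin{lemma}\label{lem:seller}
If the menu is optimal against $\alpha$, then for almost every $t$, the allocation $x(t)$ maximizes $J(t,\cdot)$ over $[0,1]^K$, $q(t)\ge0$, and $U(t)=\int_{-1}^tq$.
\end{lemma}

\begin{proof}
\emph{An upper bound.} Take any menu. Type $t$ can imitate type $s$, so $U(t)\ge U(s)+(t-s)q(s)$. Hence $U$ is convex with bounded subgradient $q$, and $U(t)-U(s)=\int_s^tq$. Let $t_0$ minimize $U$ on $[-1,1]$. Then $q\le0$ to the left of $t_0$ and $q\ge0$ to its right. Since $U\ge0$, it follows that $U(t)\ge\int_{-1}^tq^+$ for all $t$. By Fubini's theorem, $\E\big[\int_{-1}^tq^+\big]=\E[\eta(t)q(t)^+]$. Substituting $p=\theta\cdot x-U$ gives
\begin{equation}\label{eq:bound}
\E[p(t)]=\E\big[J(t,x(t))\big]-\E\Big[U(t)-\int_{-1}^tq^+\Big]\le\E\Big[\max_xJ(t,x)\Big].
\end{equation}

\emph{The bound is attained.} Every maximizer $x$ of $J(t,\cdot)$ satisfies
\begin{equation}\label{eq:range}
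0\le a\cdot x\le a\cdot\one .
\end{equation}
Otherwise $x\ne\one$ by \eqref{eq:sign}, and a small step from $x$ toward $\one$ strictly raises $\theta(t)\cdot x$ without raising $(a\cdot x)^+$. So maximizing $J(t,\cdot)$ amounts to maximizing the linear function \eqref{eq:linear} over the polytope $\{x\in[0,1]^K:a\cdot x\ge0\}$. Let $x^*(t)$ be the first optimal vertex in some fixed list, and put $q^*:=a\cdot x^*\geq 0$.

The function $q^*$ is nondecreasing. For $s<t\le0$, adding the optimality inequalities at $s$ and $t$ gives $(\Psi(t)-\Psi(s))(q^*(t)-q^*(s))\ge0$, where the first factor is positive. For $t>0$, we have $\mu+\Psi(t)a\gg0$ by Lemma~\ref{lem:types}, so $x^*(t)=\one$ and $q^*(t)$ is the largest value allowed by \eqref{eq:range}.

Now offer each $x^*(t)$ at the price $\theta(t)\cdot x^*(t)-\int_{-1}^tq^*$. Type $t$ gets $\int_{-1}^tq^*\ge0$ from his own option. From the option of type $s$ he gets $\int_{-1}^sq^*+(t-s)q^*(s)$, which is no larger because $q^*$ is nondecreasing. So this menu attains the bound in \eqref{eq:bound}.

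An optimal menu must therefore attain the bound too. This means that, almost everywhere, $x(t)$ maximizes $J(t,\cdot)$ and $U(t)=\int_{-1}^tq^+$. Finally, $q^+=q$ almost everywhere by \eqref{eq:range}.
\end{proof}

\subsection{Optimal Learning}\label{subsec:buyer}

A \term{plan} is a measurable map $t\mapsto(y(t),r(t))\in\M$. It is \term{optimal} given $\alpha$ if almost every type is assigned one of his best options. Ties may be broken in any way here, since this does not affect the buyer's payoff.

\begin{lemma}\label{lem:buyer}
If $\alpha$ is a best response to $\M$, then every optimal plan $(y,r)$ satisfies
\[
\E[t\,y(t)]=\E[t\,(a\cdot y(t))]\;\alpha .
\]
\end{lemma}

\begin{proof}
Let $m:=\E[t\,y(t)]$. The buyer can switch to any weights $\beta$ with $\|\beta\|=1$ and apply the same plan to the new signal. By Lemma~\ref{lem:types}, the new signal has the same distribution as the old one, so his payoff would be
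\[
\E\big[(\mu+tS\beta)\cdot y(t)-r(t)\big]=\E[\mu\cdot y(t)-r(t)]+\langle\beta,m\rangle .
\]
At $\beta=\alpha$ this is the highest payoff available to him. Hence $\langle\alpha,m\rangle=\max_{\|\beta\|=1}\langle\beta,m\rangle=\|m\|$. Equality in the Cauchy--Schwarz inequality gives $m=\langle\alpha,m\rangle\,\alpha=(a\cdot m)\,\alpha$.
\end{proof}

\subsection{Completion of the Proof}\label{subsec:complete}

Let $(\alpha,\M)$ be an equilibrium, with $x,p,U,q$ as in Section~\ref{subsec:seller}.

\paragraph{Vertical Learning.} Since $\Psi(t)\to-\infty$, there is $\tau\in(-1,0)$ such that $\mu_i+\Psi(t)a_i<0$ whenever $t<\tau$ and $a_i>0$. At such a type, an allocation $x$ with $a\cdot x>0$ cannot maximize $J(t,\cdot)$: some good has $a_i>0$ and $x_i>0$, and lowering $x_i$ slightly raises \eqref{eq:linear}. By Lemma~\ref{lem:seller}, therefore,
\[
q(t)=0\quad\text{and}\quad U(t)=0\qquad\text{for almost every }t<\tau .
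\]
So the buyer has a second optimal plan, which walks away when $t<\tau$ and agrees with $(x,p)$ otherwise. Apply Lemma~\ref{lem:buyer} to both plans and subtract:
\[
\E\big[t\,x(t)\,\ind\{t<\tau\}\big]=\E\big[t\,q(t)\,\ind\{t<\tau\}\big]\,\alpha=0 .
\]
Since $\tau<0$ and $x(t)\ge0$, this forces $x(t)=0$ for almost every $t<\tau$. By Lemma~\ref{lem:seller}, $\max_xJ(t,x)=0$ at almost all of these types. If some good had $a_j\le0$, we would instead have $J(t,e_j)=\theta_j(t)>0$. Hence $a\gg0$, and learning is vertical.

\paragraph{Nested Bundling.} As $a\gg0$, formula \eqref{eq:linear} holds on all of $[0,1]^K$. By Lemma~\ref{lem:types}, the coefficient $\mu_i+\Psi(t)a_i$ is strictly increasing on $(-1,0]$ and positive on $(0,1)$. So there is $t_i\in[-1,0]$ such that it is negative for $t<t_i$ and positive for $t>t_i$. Lemma~\ref{lem:seller} then gives, for almost every $t$,
\begin{equation}\label{eq:outcome}
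x_i(t)=\ind\{t>t_i\},\qquad U(t)=\sum_ia_i(t-t_i)^+,\qquad p(t)=\sum_{i:\,t_i<t}\theta_i(t_i).
\end{equation}
Let $\N$ consist of the outside option and the finitely many options that \eqref{eq:outcome} assigns with positive probability. This is a nested menu contained in $\M$.

Under $\alpha$, almost every type finds his choice from $\M$ still available in $\N$, so it is still best. Only finitely many types face a tie in $\N$, because its options have distinct slopes $a\cdot x$. Thus $\N$ yields the same outcome as $\M$, and in particular it is optimal for the seller. For the buyer, passing from $\M$ to $\N$ leaves the payoff from $\alpha$ unchanged and cannot raise the payoff from any other weights. Hence $(\alpha,\N)$ is an equilibrium. \qed

\section{Discussion}\label{sec:discuss}

\subsection{Role of the Prior}

The covariance matrix enters the argument only as the inner product in Lemma~\ref{lem:buyer}, which is why its form does not matter. Ellipticity makes types linear in the signal and gives all normalized signals the same distribution, so that a plan can be carried from one signal to another. Unimodality makes the pointwise solution in Lemma~\ref{lem:seller} implementable and the cutoffs in \eqref{eq:outcome} unique.

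\subsection{Other Results in the Model}

\citet{PY} also study existence, production costs, non-additive values, richer signals, and a weaker solution concept in which the buyer merely avoids Blackwell-dominated signals. We have not reproved those results. In particular, Lemma~\ref{lem:buyer} uses the buyer's exact optimality, so it does not by itself deliver their extension to the weaker concept.

\section{Conclusion}\label{sec:conclude}

Vertical learning follows from asking what the lowest types buy. They earn no surplus, so a buyer who learns optimally must buy nothing at those types, and an optimizing seller accepts this only when all values move together. Nested bundling is then read off from the same pointwise maximization.

\begin{thebibliography}{99}\small

\bibitem[Armstrong(1996)]{Armstrong}
\textsc{Armstrong, M.} (1996): ``Multiproduct Nonlinear Pricing,'' \emph{Econometrica}, 64, 51--75.

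\bibitem[Frick et~al.(2026)]{FII}
\textsc{Frick, M., R. Iijima, and Y. Ishii} (2026): ``Multidimensional Screening with Precise Seller Information,'' \emph{Econometrica}, 94, 35--70.

\bibitem[Journ\'ee et~al.(2010)]{JNRS}
\textsc{Journ\'ee, M., Y. Nesterov, P. Richt\'arik, and R. Sepulchre} (2010): ``Generalized Power Method for Sparse Principal Component Analysis,'' \emph{Journal of Machine Learning Research}, 11, 517--553.

\bibitem[Jullien(2000)]{Jullien}
\textsc{Jullien, B.} (2000): ``Participation Constraints in Adverse Selection Models,'' \emph{Journal of Economic Theory}, 93, 1--47.

\bibitem[Kang and Zheng(2019)]{KZ}
\textsc{Kang, M. and C. Z. Zheng} (2019): ``Knitting and Ironing: Redistribution via Auctions,'' working paper.

\bibitem[Lewis and Sappington(1989)]{LS}
\textsc{Lewis, T. R. and D. E. M. Sappington} (1989): ``Countervailing Incentives in Agency Problems,'' \emph{Journal of Economic Theory}, 49, 294--313.

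\bibitem[Loertscher and Muir(2024)]{LM}
\textsc{Loertscher, S. and E. V. Muir} (2024): ``Optimal Hotelling Auctions,'' working paper.

\bibitem[Myerson(1981)]{Myerson}
\textsc{Myerson, R. B.} (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Pernoud and Yang(2026)]{PY}
\textsc{Pernoud, A. and F. Yang} (2026): ``Bundling against Learning,'' arXiv:2509.16396, version of September 2026 (first posted September 2025).

\end{thebibliography}

\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:types}}

Let $|\cdot|$ denote the Euclidean norm. The vector $z:=S^{-1/2}(v-\mu)$ has a density $h(|z|)$, where $h$ is bounded, nonincreasing, positive on $[0,1)$, and zero on $(1,\infty)$. Put $u:=S^{1/2}\alpha$, so that $|u|=1$ and $t=u\cdot z$. Write $z=tu+w$ with $w$ orthogonal to $u$.

\textit{(i)} The density is unchanged when $w$ is replaced by $-w$. So $\E[z\mid t]=tu$, and $\E[v\mid t]=\mu+tS^{1/2}u=\mu+ta$. For $|t|<1$ this point is interior to $V\subset\R^K_+$, hence strictly positive.

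\textit{(ii)} The density of $t$ is
\[
f(t)=\int_{\R^{K-1}}h\big(\sqrt{t^2+|w|^2}\big)\,dw .
\]
It does not depend on $\alpha$. It is even, nonincreasing in $|t|$, positive for $|t|<1$, and zero for $|t|>1$.

\textit{(iii)} On $(-1,0]$, $f$ is nondecreasing and $1-F$ is decreasing, so $\Psi$ is strictly increasing. On $(0,1)$, $f$ is nonincreasing, so $0<\eta(t)\le1-t$ and $-1<2t-1\le\Psi(t)<1$. Finally, the integrand defining $f(t)$ is bounded and vanishes outside a ball of radius $\sqrt{1-t^2}$. Since $K\ge2$, we get $f(t)\to0$ as $t\downarrow-1$, and so $\Psi(t)\to-\infty$. \qed

\subsection{Proof of Proposition \ref{prop:weights}}

Adopt convention \eqref{eq:sign}. The cutoffs in \eqref{eq:outcome} lie in $(-1,0]$, because $\Psi(t)\to-\infty$, and tiers are ordered in the same way as cutoffs. Since $\E[t]=0$,
\[
H(c):=\E\big[t\,\ind\{t>c\}\big]=\int_{-1}^c(-t)f(t)\,dt ,
\]
which is positive and strictly increasing on $(-1,0]$. Applying Lemma~\ref{lem:buyer} to \eqref{eq:outcome} gives
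\[
\alpha_i=\frac{H(t_i)}{\sum_ka_kH(t_k)}\qquad\text{for every }i ,
\]
where the denominator is positive because $a\gg0$. Both claims follow. \qed

\end{document}
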